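# A short energy proof of the local asymptotics of spline estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schwarz and Krivobokova gave expansions of the pointwise bias and variance that cover regression, penalized and smoothing splines together. This article proves their theorem without the Demmler–Reinsch basis, the roots of a characteristic polynomial or the moments of the equivalent kernel. Testing the normal equations with a truncated spline shows that the weights of the estimator decay exponentially, uniformly in the number of knots and the smoothing parameter. The bias is then read off from one explicit spline, and the variance follows from the symmetry of the normal equations. The argument also gives remainder bounds that hold up to the boundary.

## 1. Introduction

Suppose that a smooth function $f$ on $[0,1]$ is observed through
$$Y_i=f(i/N)+\epsilon_i\qquad(i=1,\ldots,N),\tag{1}$$
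where the errors are uncorrelated, with mean zero and variance $\sigma^2$. A spline estimator of $f(x)$ is a weighted sum of the $Y_i$. Its weights are defined only implicitly, and controlling them is the main task of a pointwise analysis.

For smoothing splines this was done by Silverman (1984) and Nychka (1995), and for regression splines by Zhou et al. (1998). Claeskens et al. (2009) found that penalized splines can resemble either class. Difference penalties with many knots were treated by Wang et al. (2011) through Green's functions, and by Xiao et al. (2012) through expansions of characteristic roots. Xiao (2019) derived the local bias and variance for three types of penalty.

Our subject is Theorem 2 of Schwarz and Krivobokova (2016), which describes all regimes by one kernel and one bandwidth. Their proof diagonalizes the periodic problem, evaluates the kernel by partial fractions, computes its moments, establishes its decay regime by regime, and then passes to the non-periodic estimator.

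We work directly with the normal equations. The decay estimate uses the hole-filling device of Widman (1971). Similar arguments are known for Lagrange functions (Hangelbroek et al., 2010, following Matveev) and for finite elements (Målqvist and Peterseim, 2014; Buchholz and Dörner, 2026). Our cut-off estimate is a form of the superapproximation property of Nitsche and Schatz (1974). Correcting a Taylor polynomial by a Bernoulli polynomial is familiar from Barrow and Smith (1978) and Zhou et al. (1998). What we add is that, on the scale of the bandwidth, these elementary tools handle every regime at once and suffice for the whole theorem.

## 2. Model and equivalent kernels

Fix $q\ge1$ and let $p=2q-1$. For $K\le N$ and $\lambda\ge0$, the estimator $\widehat f$ minimizes
$$\frac1N\sum_{i=1}^N\{Y_i-s(i/N)\}^2+\lambda\int_0^1\{s^{(q)}(x)\}^2dx\tag{2}$$
over the splines $s\in C^{p-1}[0,1]$ of degree $p$ with knots $j/K$. The minimizer over periodic splines is $\widehat f_{\rm per}$. Following Schwarz and Krivobokova (2016), put
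$$k_q=\pi K\lambda^{1/(2q)},\qquad h^{-1}=\int_0^K\frac{dx}{1+\lambda(\pi x)^{2q}},$$
and assume that $h\to0$ and $Nh\to\infty$. Nothing is assumed about $k_q$.

We measure length in units of $h$. The knot spacing, the design spacing and the smoothing parameter become
$$\eta=(Kh)^{-1},\qquad \rho=(Nh)^{-1},\qquad \kappa=\lambda h^{-2q}.$$
The definition of $h$ gives $\frac12\min(K,\lambda^{-1/(2q)}/\pi)\le h^{-1}\le\min(K,2\lambda^{-1/(2q)}/\pi)$. Hence
$$\eta\le1,\qquad\kappa\le1,\qquad\text{and either }\ \eta\ge1/2\ \text{ or }\ \kappa\ge(2\pi)^{-2q}.\tag{3}$$

Write $\chi_l(z)=\operatorname{sinc}\{\pi(z+l)\}^{2q}$, where $\operatorname{sinc}(u)=\sin(u)/u$, and set
$$e_z(y)=\sum_{l\in\mathbb Z}\chi_l(z)e^{2\pi{\rm i}(z+l)y},\qquad A(z)=\sum_{l\in\mathbb Z}\chi_l(z)^2\left[1+\{2k_q(z+l)\}^{2q}\right].$$
Let $A_0$ denote $A$ at $k_q=0$. The scaled asymptotic equivalent kernel on $\mathbb R$ is
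$$\mathcal K(x,t)=\frac1\eta\int_{-1/2}^{1/2}\frac{e_z(x/\eta)\,\overline{e_z(t/\eta)}}{A(z)}\,dz.\tag{4}$$
This is the kernel $h\mathcal W(hx,ht)$ of Schwarz and Krivobokova. Indeed, with $z=u/K$, the functions in their definition of $\mathcal W$ are $\phi(u,x)=\overline{e_z(Kx)}A_0(z)^{-1/2}$ and $1+\lambda\mu(u)=A(z)/A_0(z)$. Replacing $z$ by $-z$ shows that $\mathcal K$ is real and symmetric.

## 3. Truncation in spline spaces

From now on the knots are the points of $\eta\mathbb Z$, and the design measure $\nu$ puts mass $\rho$ at each point of $\rho\mathbb Z$. The letters $J$ and $D$ denote intervals of length at least one whose finite endpoints are knots. For integration against $\nu$ they are taken to be open on the left and closed on the right.

Let $\mathcal S(J)$ be the space of square-integrable splines of degree $p$ on $J$, and define
$$a_J(u,v)=\int_Juv\,dt+\kappa\int_Ju^{(q)}v^{(q)}dt,\qquad a^N_J(u,v)=\int_Juv\,d\nu+\kappa\int_Ju^{(q)}v^{(q)}dt.$$
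For any set $E$ put $\|u\|_E^2=\sum_{r=0}^q\int_E\{u^{(r)}\}^2dt$.

The symbol $\lesssim$ hides a constant depending only on $q$, and on $f$ where $f$ is involved. Throughout, $h$ and $\rho$ are below thresholds depending only on $q$. We use the one-dimensional Sobolev inequalities
$$\sup_J|u|\lesssim\|u\|_J,\qquad \|u\|_{H^{q-1}(J)}\le\theta\|u^{(q)}\|_{L_2(J)}+C_\theta\|u\|_{L_2(J)}\quad(\theta>0).\tag{5}$$
Their constants do not depend on $J$, because $J$ can be cut into pieces of length between one and two.

Let $\ell$ be the smallest multiple of $\eta$ that is at least $2q+1$, so that $\ell<2q+2$. For a knot $y$ put $I_y=(y,y+\ell]$. Let $B_j$ be the B-spline supported on $[j\eta,(j+2q)\eta]$, normalized by $\sum_jB_j=1$. Fix a smooth nondecreasing function $\omega$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. We cut off a spline through its coefficients:
$$u=\sum_j\beta_jB_j,\qquad T_yu=\sum_j\omega(j\eta-y)\beta_jB_j.$$
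The spline $T_yu$ vanishes for $t\le y$ and equals $u$ for $t\ge y+\ell$.

**Lemma 1.** *Let $u,v\in\mathcal S(J)$.*

*(i) We have $|a_J^N(u,v)-a_J(u,v)|\lesssim\rho\|u\|_J\|v\|_J$. Both $a_J(u,u)$ and $a_J^N(u,u)$ lie between positive constant multiples of $\|u\|_J^2$.*

*(ii) If $I_y\subset J$, then*
$$\|(T_yu)^{(r)}-\omega(\cdot-y)u^{(r)}\|_{L_2(I_y)}\lesssim\|u\|_{H^{q-1}(I_y)}\qquad(r=0,\ldots,q).\tag{6}$$
*In particular, $\|T_yu\|_{I_y}\lesssim\|u\|_{I_y}$.*

For $J=(y,z]$ with $z-y\ge2\ell$, call $J^e=I_y\cup I_{z-\ell}$ the edge of $J$, and put $u^J=T_yu-T_{z-\ell}u$. This truncation is a combination of B-splines supported in $[y,z]$, so it belongs to $\mathcal S(\mathbb R)$. It satisfies
$$u^J=0\ \text{ off }J,\qquad u^J=u\ \text{ on }J\setminus J^e,\qquad\|u^J\|_{J^e}\lesssim\|u\|_{J^e}.\tag{7}$$

## 4. Effective and asymptotic equivalent kernels

By Lemma 1 and (5), each form $a^*_D\in\{a_D,a_D^N\}$ makes $\mathcal S(D)$ a Hilbert space in which point evaluation is bounded. Every $\xi\in\overline D$ therefore has a unique *representer* $g\in\mathcal S(D)$, defined by
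$$a^*_D(g,v)=v(\xi)\qquad\text{for all }v\in\mathcal S(D).$$

Take $D=(0,1/h]$ and $\xi=x/h$, and let $G$ be the representer of $\xi$ for $a_D^N$. The normal equations of (2) read $a_D^N\{\widehat f(h\,\cdot),v\}=\rho\sum_iv(i\rho)Y_i$. The choice $v=G$ gives
$$\widehat f(x)=\rho\sum_{i=1}^NG(i\rho)Y_i.\tag{8}$$
Thus $G$ is the effective kernel. The asymptotic kernel is an object of the same kind.

**Lemma 2.** *The function $\mathcal K_t=\mathcal K(t,\cdot)$ is the representer of $t$ for $a_{\mathbb R}$.*

One estimate now covers both kernels.

**Lemma 3.** *There is $\gamma_0\in(0,1)$, depending only on $q$, such that for every $D$ and either form the representer $g$ of $\xi$ satisfies*
$$\|g\|_{\{t\in D:\,|t-\xi|\ge r\}}\lesssim\gamma_0^r\qquad(r\ge0).$$
*Consequently $|g(t)|\lesssim\gamma_0^{|t-\xi|}$ and $\int_D(|g|+|g'|)\,dt\lesssim1$.*

The two kernels are compared by using each as a test function for the other. Let $R$ be the distance from $\xi$ to the nearer endpoint of $D$.

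**Lemma 4.** *If $J\subset D$ has length at least $2\ell$ and $t\in J\setminus J^e$, then*
$$|G(t)-\mathcal K_t^J(\xi)|\lesssim\rho\|G\|_J+\|\mathcal K_t\|_{J^e}\|G\|_{J^e}.\tag{9}$$
*In particular, $\sup_{t\in D}|G(t)-\mathcal K(\xi,t)|\lesssim\rho+\gamma_0^R$.*

For completeness we also recover Theorem 1 of Schwarz and Krivobokova (2016), by a condensed form of their Fourier calculation. It is not needed for the bias and variance. Their constants are $c_1=\eta$ and $c_2=\kappa^{1/(2q)}=k_qc_1/\pi$. The regression and smoothing spline kernels are
$$\mathcal K_{rs}(x,t)=\int_{-1/2}^{1/2}\frac{e_z(x)\overline{e_z(t)}}{A_0(z)}\,dz,\qquad\mathcal K_{ss}(x)=\frac1{2\pi}\int_{-\infty}^\infty\frac{e^{{\rm i}ux}}{1+u^{2q}}\,du.$$

**Theorem 1.** *Uniformly in $x,t\in\mathbb R$,*
$$\begin{aligned}c_1\mathcal K(c_1x,c_1t)&=\mathcal K_{rs}(x,t)+O(k_q^{2q})&&(k_q<1),\\ c_2\mathcal K(c_2x,c_2t)&=\mathcal K_{ss}(t-x)+O(k_q^{1-2q})&&(k_q\ge1).\end{aligned}$$

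## 5. Local asymptotics of spline estimators

Call $\gamma\in(0,1)$ a *decay constant* if, for some $C<\infty$,
$$|\mathcal K(x,t)|<C\gamma^{|x-t|}\qquad(x,t\in\mathbb R)\tag{10}$$
along the sequence of parameters $(K,\lambda)$ under consideration. By Lemmas 2 and 3, $\gamma_0$ is a decay constant for every sequence. Integrating the square of (10) gives $\int\mathcal K(x,t)^2dt<C^2/\log(1/\gamma)$.

Let $\mathcal B_{2q}$ be the Bernoulli polynomial of degree $2q$, let $\{Kx\}$ be the fractional part of $Kx$, and put
$$C(k_q,x)=(2q)!\,c_2^{2q}+(-1)^qc_1^{2q}\mathcal B_{2q}(\{Kx\}).$$
Since $c_2=k_qc_1/\pi$, this agrees with both branches of the constant of Schwarz and Krivobokova.

**Theorem 2.** *In model (1), let $f^{(2q)}$ be Hölder continuous on $[0,1]$ with exponent $\alpha\in(0,1]$. Write*
$$\begin{aligned}E\{\widehat f(x)\}-f(x)&=(-1)^{q+1}h^{2q}\frac{f^{(2q)}(x)}{(2q)!}C(k_q,x)+r_1(x),\\ \operatorname{var}\{\widehat f(x)\}&=\frac{\sigma^2}{Nh}\left\{\int_{-\infty}^\infty\mathcal K(x/h,t)^2dt+r_2(x)\right\}.\end{aligned}$$

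*(i) Uniformly in $x\in[0,1]$, with $d=\min(x,1-x)$,*
$$|r_1(x)|\lesssim h^{2q}\{h^\alpha+(Nh)^{-1}\}+(h^{2q}+\lambda h^{-q})\gamma_0^{d/h},\qquad|r_2(x)|\lesssim(Nh)^{-1}+\gamma_0^{d/h}.$$

*(ii) For any decay constant $\gamma$ and any $\delta_q>q/\log(1/\gamma)$, we have $r_1(x)=o(h^{2q})$ and $r_2(x)=o(1)$ uniformly on*
$$\mathcal I_q=[\delta_qh\log(1/h),\ 1-\delta_qh\log(1/h)].$$

*(iii) If in addition $f\in C^{2q}(\mathbb R)$ has period one, and $\widehat f$ is replaced by $\widehat f_{\rm per}$, then the bounds in (i) hold with $d=1/2$ for all $x$. Hence $r_1(x)=o(h^{2q})$ and $r_2(x)=o(1)$ uniformly on $[0,1]$.*

Parts (ii) and (iii) contain Theorem 2 of Schwarz and Krivobokova (2016), which requires $\delta_q>2q/\log(1/\gamma)$.

## 6. Choice of the decay constant

For $\gamma=\gamma_0$, part (ii) of Theorem 2 is immediate from part (i). A smaller constant in (10) may be available from other sources, such as the characteristic roots used by Schwarz and Krivobokova, and it gives a wider interval $\mathcal I_q$. The only purpose of the next lemma is to show that any such constant can be used.

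**Lemma 5.** *Let $\gamma$ be a decay constant and let $\gamma<\gamma_1<1$. Then $\|G\|_{D^e}\le C_1\gamma_1^R$ for all sufficiently small $\rho$. The constant $C_1$ and the threshold for $\rho$ depend only on $q$, $C$, $\gamma$ and $\gamma_1$.*

## 7. Discussion

In the proof of Theorem 2, the distinction between few and many knots appears once, in Lemma 1(i). There the $q$th derivative is controlled either by the knot spacing or by the penalty. All later steps are the same in both cases.

Two delicate steps of the original proof are also avoided. We do not identify the periodic and non-periodic fits in the interior, and use only that they are exponentially close. Nor does an $O(N^{-1})$ quadrature error enter the bias, because a sum is replaced by an integral only in a term that is already of order $h^{2q}$. This is why $Nh\to\infty$ suffices.

Schwarz and Krivobokova conjectured that boundary effects increase with $k_q$. Since $\lambda h^{-q}\le h^q\min(1,k_q^{2q})$, Theorem 2(i) gives an upper bound of that form. It ranges from $O(h^{2q})$ for regression splines to $O(h^q)$ for smoothing splines. We have not determined the leading boundary term.

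## Appendix. Technical details

### A.1. Proof of Lemma 1

(i) The distribution functions of $\nu$ and of Lebesgue measure, both normalized to vanish at zero, differ by at most $\rho$. Integration by parts gives
$$\left|\int_Jg\,d\nu-\int_Jg\,dt\right|\le\rho\left(2\sup_J|g|+\int_J|g'|\,dt\right)\le3\rho\int_J(|g|+|g'|)\,dt.\tag{11}$$
Taking $g=uv$ proves the first claim.

Next use the alternative in (3). If $\eta\ge1/2$, equivalence of norms on the polynomials of degree $p$, applied between consecutive knots, gives $\|u^{(q)}\|_{L_2(J)}\lesssim\|u\|_{L_2(J)}$. Otherwise $\kappa\ge(2\pi)^{-2q}$. In either case (5) yields $\|u\|_J^2\lesssim a_J(u,u)\le\|u\|_J^2$. For small $\rho$, the first claim transfers this equivalence to $a_J^N$.

(ii) Put $\nabla\beta_j=(\beta_j-\beta_{j-1})/\eta$. On a knot interval $H=(n\eta,(n+1)\eta)\subset I_y$, the differentiation formula for B-splines (de Boor, 2001) states that
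$$u^{(r)}=\sum_{j=n-2q+r+1}^n(\nabla^r\beta)_jB_{j,2q-r}\qquad(r=0,\ldots,q),$$
where $B_{j,m}$ is the B-spline of order $m$ supported on $[j\eta,(j+m)\eta]$. Let $m_r$ be the largest absolute coefficient in this sum. The B-splines in the sum form a basis of the polynomials of degree less than $2q-r$ on $H$, and this basis is fixed up to an affine change of variable. Therefore
$$\eta^{1/2}m_r\lesssim\|u^{(r)}\|_{L_2(H)}.$$

Let $w_j=\omega(j\eta-y)$. The differences $\nabla^iw$ are bounded for $i\le q$, and $w_{j-r}=\omega(t-y)+O(\eta)$ for $t\in H$ and the indices $j$ above. The Leibniz rule
$$\nabla^r(w\beta)_j=\sum_{i=0}^r\binom ri(\nabla^{r-i}w)_{j-i}(\nabla^i\beta)_j$$
thus gives, on $H$,
$$|(T_yu)^{(r)}-\omega(\cdot-y)u^{(r)}|\lesssim\eta m_r+\sum_{i<r}m_i\lesssim\sum_{i<q}m_i.$$
For $r=q$ the last step uses $\eta m_q\le2m_{q-1}$. Squaring, integrating and summing over $H$ proves (6). $\square$

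### A.2. Proof of Lemma 2

Let $M$ be the centred cardinal B-spline of order $2q$, whose Fourier transform is $\operatorname{sinc}(\pi z)^{2q}$. The elements of $\mathcal S(\mathbb R)$ are the sums $u=\sum_j\beta_jM(\cdot/\eta-j)$ with square-summable coefficients. Put $\widetilde u(z)=\sum_j\beta_je^{-2\pi{\rm i}jz}$. Then $u(\eta\,\cdot)$ has Fourier transform $\widetilde u(z)\operatorname{sinc}(\pi z)^{2q}$.

Apply Fourier inversion and Plancherel's identity, and fold the integrals onto $[-1/2,1/2]$. Since $\kappa(2\pi/\eta)^{2q}=(2k_q)^{2q}$, we obtain
$$u(t)=\int_{-1/2}^{1/2}\widetilde u(z)e_z(t/\eta)\,dz,\qquad a_{\mathbb R}(u,v)=\eta\int_{-1/2}^{1/2}\widetilde u(z)\overline{\widetilde v(z)}A(z)\,dz.$$
The representer $v$ of $t$ therefore has $\widetilde v(z)=\overline{e_z(t/\eta)}/\{\eta A(z)\}$. Inserting this in the first formula gives (4). $\square$

### A.3. Proof of Lemma 3

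Since $\|g\|_D^2\lesssim a_D^*(g,g)=g(\xi)\lesssim\|g\|_D$, we have $\|g\|_D\lesssim1$.

Put $\tau(y)=\|g\|_{D\cap(y,\infty)}$, and let $y\ge\xi$ be a knot with $y+2\ell\in D$. The spline $T_yg$ vanishes at $\xi$, so $a^*_D(g,T_yg)=0$. This says that
$$a^*_{D\cap(y+\ell,\infty)}(g,g)=-a^*_{I_y}(g,T_yg).\tag{12}$$
By Lemma 1 there is $C_0$, depending only on $q$, such that
$$\tau(y+\ell)^2\le C_0\|g\|_{I_y}^2=C_0\{\tau(y)^2-\tau(y+\ell)^2\}.$$
Hence
$$\tau(y+\ell)^2\le\frac{C_0}{C_0+1}\,\tau(y)^2.$$
If $\xi+r\in D$, this step can be made at least $r/\ell-3$ times between $\xi$ and $\xi+r$. Beyond the right endpoint of $D$, $\tau$ vanishes. Thus $\tau(\xi+r)\lesssim\gamma_0^r$, with $\gamma_0=\{C_0/(C_0+1)\}^{1/(4q+4)}$.

The left tail is treated in the same way, with the test functions $g-T_yg$ for $y+\ell\le\xi$. The last two assertions follow from (5) and the Cauchy–Schwarz inequality on unit intervals. $\square$

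### A.4. Proof of Lemma 4

By (7), the two reproducing properties and Lemma 1(i),
$$G(t)=a_J(\mathcal K_t,G^J)=a_J^N(\mathcal K_t,G^J)+O(\rho\|G\|_J),\qquad\mathcal K_t^J(\xi)=a_J^N(\mathcal K_t^J,G).$$
The integrands of the two terms $a_J^N$ coincide outside $J^e$. By (7), the contribution of $J^e$ to each is $O(\|\mathcal K_t\|_{J^e}\|G\|_{J^e})$. This proves (9).

Now take $J=D$. If $R>\ell$ and $t\notin D^e$, then $\mathcal K_t^D(\xi)=\mathcal K(\xi,t)$, and Lemma 3 bounds the right side of (9) by a multiple of $\rho+\gamma_0^R$. In the remaining cases, Lemma 3 shows that $G(t)$ and $\mathcal K(\xi,t)$ are both $O(\gamma_0^R)$. $\square$

### A.5. Proof of Theorem 1

For $|z|\le1/2$ we have $(2/\pi)^{2q}\le\chi_0\le1$ and $(z+l)^{2q}\chi_l=z^{2q}\chi_0$. Therefore
$$e_z(y)=\chi_0\{e^{2\pi{\rm i}zy}+O(z^{2q})\},\qquad A=A_0+(2k_qz)^{2q}\chi_0\sum_l\chi_l.$$
In particular $e_z$ is bounded and $A^{-1}=A_0^{-1}+O(k_q^{2q})$, so (4) gives the first assertion.

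The same identities give $A=\chi_0^2\{1+(2k_qz)^{2q}\}(1+\theta)$ with $0\le\theta\lesssim z^{2q}$. Substituting $u=2k_qz$ in (4), we find
$$c_2\mathcal K(c_2x,c_2t)=\frac1{2\pi}\int_{-k_q}^{k_q}\frac{e^{{\rm i}u(x-t)}+O\{(u/k_q)^{2q}\}}{1+u^{2q}}\,du.$$
The error term and the omitted range $|u|>k_q$ each contribute $O(k_q^{1-2q})$. $\square$

Closed forms of the two limits follow by residues. Put $\zeta=e^{2\pi{\rm i}z}$. Then $e_z(x)=\sum_j\zeta^jM(x-j)$, and $\Pi(\zeta)=\zeta^pA_0(z)$ is the normalized Euler–Frobenius polynomial of degree $2p$. Its roots are simple, and $p$ of them, say $\zeta_1,\ldots,\zeta_p$, lie in the unit disc (Schoenberg, 1973). With $u_j=e^{\pi{\rm i}(2j+1)/(2q)}$,
$$\mathcal K_{rs}(x,t)=\sum_{i,j\in\mathbb Z}M(x-i)M(t-j)\sum_{n=1}^p\frac{\zeta_n^{|i-j|+p-1}}{\Pi'(\zeta_n)},\qquad\mathcal K_{ss}(x)=\sum_{j=0}^{q-1}\frac{{\rm i}\,e^{{\rm i}u_j|x|}}{2q\,u_j^{2q-1}}.$$

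### A.6. Proof of Theorem 2

*Variance in (i).* Here $R=d/h$. By (8), $\operatorname{var}\{\widehat f(x)\}=\sigma^2\rho\int_DG^2d\nu$. Applying (11), and then Lemmas 3 and 4, we get
$$\left|\int_DG^2d\nu-\int_{\mathbb R}\mathcal K_\xi^2\,dt\right|\lesssim\rho+\sup_D|G-\mathcal K_\xi|\int_D(|G|+|\mathcal K_\xi|)\,dt+\int_{\mathbb R\setminus D}\mathcal K_\xi^2\,dt\lesssim\rho+\gamma_0^R.$$

*Bias in (i).* Let $F(t)=f(ht)$, let $P$ be the Taylor polynomial of $F$ of degree $2q$ at $\xi$, and put $c=P^{(2q)}=h^{2q}f^{(2q)}(x)$. On $D$,
$$|F(t)-P(t)|\lesssim(h|t-\xi|)^{2q+\alpha},\qquad|P^{(q)}(t)|\lesssim h^q.$$
Define
$$b(t)=(-1)^{q+1}\kappa-\frac{\eta^{2q}}{(2q)!}\mathcal B_{2q}(\{t/\eta\}),\qquad s=P+cb.$$
Then $cb(\xi)$ is the leading term of the bias in the theorem.

The function $b$ belongs to $C^{2q-2}(\mathbb R)$, has period $\eta$, and has mean $(-1)^{q+1}\kappa$. By (3), it and its first $q$ derivatives are uniformly bounded. Moreover, $b^{(2q-1)}(t)=-\eta(\{t/\eta\}-1/2)$ between knots. Hence $s^{(2q-1)}$ is a step function with jump $c\eta$ at every knot, and $s$ is a spline of degree $p$.

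The translates of $B_j$ by multiples of $\eta$ sum to one. Using periodicity in the first integral and integration by parts in the second, we obtain
$$\int_{\mathbb R}bB_j\,dt=\int_0^\eta b\,dt=(-1)^{q+1}\kappa\eta,\qquad\int_{\mathbb R}s^{(q)}B_j^{(q)}dt=(-1)^qc\eta\sum_nB_j(n\eta)=(-1)^qc\eta.$$
The functional
$$\Lambda(v)=c\int_Dbv\,dt+\kappa\int_Ds^{(q)}v^{(q)}dt$$
therefore vanishes on every B-spline supported in $\overline D$. In particular $\Lambda(G^D)=0$.

Now subtract the identity $f(x)+cb(\xi)=s(\xi)=a_D^N(G,s)$ from $E\{\widehat f(x)\}=\int_DGF\,d\nu$. The result is
$$r_1(x)=\int_DG(F-P)\,d\nu-c\left(\int_DGb\,d\nu-\int_DGb\,dt\right)-\Lambda(G-G^D).$$
The first term is $O(h^{2q+\alpha})$ by Lemma 3, since $\nu$ gives mass at most two to a unit interval. The second is $O(h^{2q}\rho)$ by (11) and Lemma 3. In the third, $G-G^D$ vanishes on $D\setminus D^e$, and $|s^{(q)}|\lesssim h^q$. Thus (7) gives
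$$|r_1(x)|\lesssim h^{2q}(h^\alpha+\rho)+(h^{2q}+\kappa h^q)\|G\|_{D^e}.\tag{13}$$
As $\kappa h^q=\lambda h^{-q}$ and $\|G\|_{D^e}\lesssim\gamma_0^R$, part (i) follows.

*Part (ii).* On $\mathcal I_q$ we have $R\ge\delta_q\log(1/h)\to\infty$, so $r_2=o(1)$. Choose $\gamma_1\in(\gamma,1)$ with $\delta_q\log(1/\gamma_1)>q$. By Lemma 5, or by Lemma 3 alone if $\gamma\ge\gamma_0$, we have $\|G\|_{D^e}=O(\gamma_1^R)=o(h^q)$. Then (13) gives $r_1=o(h^{2q})$.

*Part (iii).* Extend the data periodically, and take $D=(y,y+1/h]$, where the knot $y$ is chosen so that $R\ge1/(2h)-1$. This interval contains each of the $N$ observations once. Let $G$ be the representer of $\xi$ for $a_D^N$. The proofs of Lemma 4 and of part (i) apply to it unchanged.

The weight function $G_{\rm per}$ of $\widehat f_{\rm per}(x)$ is the representer of $\xi$ in the periodic subspace of $\mathcal S(D)$. It is therefore the $a_D^N$-orthogonal projection of $G$ onto that subspace. The subspace contains $G^D$, so
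$$\|G-G_{\rm per}\|_D\lesssim\|G-G^D\|_D\lesssim\gamma_0^{1/(2h)}.$$
Replacing $G$ by $G_{\rm per}$ thus changes $\int_DGF\,d\nu$ by $O(h^{-1}\gamma_0^{1/(2h)})=O(h^{2q+\alpha})$, and changes $\int_DG^2d\nu$ by $O(\gamma_0^{1/(2h)})$. $\square$

### A.7. Proof of Lemma 5

Constants may now depend on $C$, $\gamma$ and $\gamma_1$. We use the notation of §A.3 and treat right tails, the left tails being analogous.

Insert (6), with $r=q$, into (12). The term $-\kappa\int_{I_y}\omega(\cdot-y)\{g^{(q)}\}^2dt$ is nonpositive and can be dropped. This leaves
$$\tau(y+\ell)^2\lesssim\tau(y)\Big(\|g\|_{H^{q-1}(I_y)}+\sup_{I_y}|g|\Big).$$
By (5) with $\theta$ small, followed by Young's inequality,
$$\tau(y+\ell)\le\tfrac12\gamma^\ell\tau(y)+C_2\sup_{I_y}|g|.\tag{14}$$

First take $g=\mathcal K_t$. By (10) and (14), the function $\psi(y)=\gamma^{t-y}\tau(y)$ satisfies $\psi(y+\ell)\le\psi(y)/2+O(1)$ at knots $y\ge t$, so it is bounded there. Hence
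$$\|\mathcal K_t\|_{\{|\cdot-t|\ge r\}}\lesssim\gamma^r.\tag{15}$$

Next take $g=G$. Let $L=n\ell$ for an integer $n\ge1$, and let $y$ be a knot for which $J=(y-L,y+\ell+L]$ lies in $D\cap(\xi,\infty)$. For $t\in I_y$ we have $\mathcal K_t^J(\xi)=0$. Thus (9) and (15) give $\sup_{I_y}|G|\lesssim(\rho+\gamma^L)\tau(y-L)$, and (14) becomes
$$\tau(y+\ell)\le\tfrac12\gamma_1^\ell\tau(y)+C_3(\rho+\gamma^L)\tau(y-L),$$
with $C_3$ independent of $n$.

Fix $n$ so large, and then take $\rho$ so small, that $C_3(\rho+\gamma^L)\le\frac12\gamma_1^{L+\ell}$ for every $\ell\in[2q+1,2q+2]$. The function $\psi_1(y)=\gamma_1^{\xi-y}\tau(y)$ then satisfies
$$\psi_1(y+\ell)\le\tfrac12\{\psi_1(y)+\psi_1(y-L)\}.$$
It is bounded on $[\xi,\xi+L+\ell]$ because $\|G\|_D\lesssim1$. By induction it has the same bound at every knot between $\xi$ and $\sup D-L$. Since $\tau$ is nonincreasing and $L$ is bounded, $\tau(\sup D-\ell)\lesssim\gamma_1^{\sup D-\xi}\le\gamma_1^R$. $\square$

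## References

Barrow, D. L. and Smith, P. W. (1978). Asymptotic properties of best $L_2[0,1]$ approximation by splines with variable knots. *Quart. Appl. Math.*, 36:293–304.

Buchholz, T. and Dörner, J. (2026). A discrete Saint-Venant principle for finite element discretizations of elliptic problems. arXiv:2604.22426.

Claeskens, G., Krivobokova, T. and Opsomer, J. D. (2009). Asymptotic properties of penalized spline estimators. *Biometrika*, 96:529–544.

de Boor, C. (2001). *A Practical Guide to Splines*, revised edition. Springer, New York.

Hangelbroek, T., Narcowich, F. J. and Ward, J. D. (2010). Kernel approximation on manifolds I: bounding the Lebesgue constant. *SIAM J. Math. Anal.*, 42:1732–1760.

Målqvist, A. and Peterseim, D. (2014). Localization of elliptic multiscale problems. *Math. Comp.*, 83:2583–2603.

Nitsche, J. A. and Schatz, A. H. (1974). Interior estimates for Ritz–Galerkin methods. *Math. Comp.*, 28:937–958.

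Nychka, D. (1995). Splines as local smoothers. *Ann. Statist.*, 23:1175–1197.

Schoenberg, I. J. (1973). *Cardinal Spline Interpolation*. SIAM, Philadelphia.

Schwarz, K. and Krivobokova, T. (2016). A unified framework for spline estimators. *Biometrika*, 103:121–131. arXiv:1602.06318.

Silverman, B. W. (1984). Spline smoothing: the equivalent variable kernel method. *Ann. Statist.*, 12:898–916.

Wang, X., Shen, J. and Ruppert, D. (2011). On the asymptotics of penalized spline smoothing. *Electron. J. Statist.*, 5:1–17.

Widman, K.-O. (1971). Hölder continuity of solutions of elliptic systems. *Manuscripta Math.*, 5:299–308.

Xiao, L. (2019). Asymptotic theory of penalized splines. *Electron. J. Statist.*, 13:747–794.

Xiao, L., Li, Y., Apanasovich, T. V. and Ruppert, D. (2012). Local asymptotics of P-splines. arXiv:1201.0708.

Zhou, S., Shen, X. and Wolfe, D. A. (1998). Local asymptotics for regression splines and confidence regions. *Ann. Statist.*, 26:1760–1782.
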